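\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\glob}{glob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GF}{\mathbb{F}_4}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\LCD}{{L_{\cC\times\cD}}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Fusion rules of $V^\tau_\LCD$]{A short proof of the fusion rules of the VOA $V^\tau_\LCD$}
\author{Claude}
\date{Autonomous unpublished manuscript}

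\begin{abstract}
We give a short proof of the theorem of Chen and Lam on the quantum dimensions and fusion rules of the orbifold VOA $V^\tau_\LCD$. The product of two modules from the same twisted sector is obtained by reducing the trace of a braiding modulo $2$. The argument is the same for all codes $\cC$ and $\cD$, and no $S$-matrix is computed.
\end{abstract}

\maketitle

\section{Introduction}

Frenkel, Lepowsky and Meurman \cite{FLM} built the Moonshine vertex operator algebra (VOA) from an involution of the Leech lattice VOA, and they suggested that an automorphism of order three could serve as well. Such constructions call for the irreducible modules of a fixed point subVOA and their fusion rules. For lifts of $-1$, the fusion rules were found by Abe, Dong and Li \cite{ADL}. For order three, Tanabe and Yamada \cite{TY07,TY13} studied the lattices $\LCD$, which are glued from $\ell$ copies of $\sqrt2A_2$ by an $\GF$-code $\cC$ and a $\Z_3$-code $\cD$. These lattices have a fixed point free isometry $\tau$ of order three, and they include the Coxeter--Todd and Leech lattices. The classification of irreducible $V^\tau_\LCD$-modules was completed by the work of Miyamoto \cite{Mi13}. Chen and Lam \cite{CL} then found all their quantum dimensions and fusion rules.

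The hard case in \cite{CL} is the product of two modules from the same twisted sector. It has three coefficients, which are first found up to a permutation. To fix the permutation, Chen and Lam compute three rows of the $S$-matrix for self-dual $\cD$ and apply the Verlinde formula. They reach the other codes by restriction and lengthening, according to the residue of $\ell$ modulo $4$. They also rely on a separate computation by Chen of the quantum dimensions and twisted-type fusion rules for $\ell=1$.

Several other approaches have appeared since. Lattice orbifolds whose irreducible modules are all simple currents are studied in \cite{ALY,Lam}. Bakalov, Elsinger, Kac and Todorov \cite{BEKT} compute the characters and their modular transformations for isometries of prime order, and Jiang and Sun \cite{JS} prove a Verlinde formula for twisted modules of cyclic orbifolds. Galindo, Lentner and M\"oller \cite{GLM} treat involutions through the classification of $G$-crossed extensions.

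In this article, we reprove the theorem of Chen and Lam for all $\cC$ and $\cD$ at once. The new step is a parity argument. For an irreducible module $X$, the conformal weights determine the eigenvalues of the braiding on $X\times X$ up to sign, and the trace of this braiding is known in advance. The unknown signs disappear modulo $2$, so the trace gives the parities of the three coefficients. These parities fix the permutation. We need no weight enumerators, no twisted trace functions and no change of code. Chen's computation for $\ell=1$ is recovered as a special case. The only fusion rules we import are those of lattice VOAs and two simple current rules from \cite{TY13}. The general theorems of Huang \cite{Hu} and of Dong, Jiao and Xu \cite{DJX} are used as stated in Section 2.

Several ingredients are due to others. The restriction arguments in Cases (I) and (II), the symmetry argument in Case (III) and the equations \eqref{eq:two} are condensed from \cite{CL}. The grading in Lemma \ref{lem:deg} is the monodromy charge of Schellekens and Yankielowicz \cite{SY}. Traces of braidings, viewed as signed counts of multiplicities, appear in the work of Bantay \cite{Ba}; see also \cite{BJT}. References to \cite{CL} are to the arXiv version. Three statements there need a small adjustment, as explained in Remarks \ref{rmk:sign}, \ref{rmk:III} and \ref{rmk:group}.

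The plan is as follows. Section 2 collects the quoted results on $V^\tau_{\sqrt2A_2}$ and on fusion products. Section 3 lists the irreducible $V^\tau_\LCD$-modules. Their quantum dimensions are given in Section 4 and their fusion rules in Section 5.

\section{Preliminaries}

Throughout, $\zeta=e^{2\pi\sqrt{-1}/9}$ and $\xi=\zeta^3$. The index $i$ is $1$ or $2$ and is read modulo $3$.

\medskip
\paragraph{\textbf{The orbifold of $V_{\sqrt2A_2}$}}
Let $L=\Z\beta_1+\Z\beta_2\cong\sqrt2A_2$, where $\beta_1,\beta_2$ have norm $4$ and inner product $-2$. Put $\beta_0=-\beta_1-\beta_2$, and let $\tau$ be the isometry $\beta_1\mapsto\beta_2\mapsto\beta_0\mapsto\beta_1$. Write $\GF=\{0,1,\omega,\bar\omega\}$. The cosets of $L$ in its dual $L^\perp$ are
\[
L^{(\mu,j)}=b_\mu+j(\beta_2-\beta_1)/3+L\qquad(\mu\in\GF,\ j\in\Z_3),
\]
where $(b_0,b_1,b_\omega,b_{\bar\omega})=(0,\beta_2/2,\beta_0/2,\beta_1/2)$. Thus $L^\perp/L\cong\GF\oplus\Z_3$ and $\tau(\mu,j)=(\omega\mu,j)$. With $\wt$ denoting Hamming weight, we have
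\begin{equation}\label{eq:norm}
\langle\alpha,\alpha\rangle/2\in\wt(\mu)/2-j^2/3+\Z\qquad\text{for }\alpha\in L^{(\mu,j)}.
\end{equation}

We use the constructions of \cite{TY13}. There $\tau$ acts on $V_{L^\perp}$ by $u\otimes e^\alpha\mapsto\tau u\otimes e^{\tau\alpha}$. It also acts on the irreducible $\tau^i$-twisted $V_L$-modules $V_L^{T,j}(\tau^i)$, $j\in\Z_3$, which have lowest weight $1/9$. For $\ep\in\Z_3$, we write $M[\ep]$ for the $\xi^{-\ep}$-eigenspace of $\tau$ if $M$ is untwisted and $\tau$-stable, and for the $\xi^{-\ep}$-eigenspace of $\tau^i$ if $M$ is $\tau^i$-twisted.

\begin{prop}[{\cite{TY07}, \cite[Sect.~3 and Prop.~4.5]{TY13}}]\label{prop:L}
The VOA $V_L^\tau$ is rational and $C_2$-cofinite. Its modules $V_{L^{(0,j)}}[\ep]$, $V_{L^{(\omega,j)}}$ and $V_L^{T,j}(\tau^i)[\ep]$ are irreducible and pairwise inequivalent, and $V_{L^{(\mu,j)}}\cong V_{L^{(\omega,j)}}$ for $\mu\neq0$. The weights of $V_L^{T,j}(\tau^i)[\ep]$ lie in $1/9+(\ep-j^2)/3+\Z$. Moreover,
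\begin{align*}
V_{L^{(0,j)}}[a]\times V_{L^{(0,k)}}[\ep]&=V_{L^{(0,j+k)}}[a+\ep],\\
V_{L^{(0,j)}}[a]\times V_L^{T,k}(\tau^i)[\ep]&=V_L^{T,k-ij}(\tau^i)[ia+\ep].
\end{align*}
\end{prop}

\begin{rmk}\label{rmk:sign}
Our label $\ep$ is the negative of the label in \cite{TY13} and \cite[Sect.~2]{CL}. It agrees with the weights used in the modular computation in \cite[Sect.~5]{CL}, and so we obtain the formula printed there. The choice matters only in Proposition \ref{prop:V}. With the opposite labels, $\Xi(\ell-\ep)$ in that proposition must be replaced by $\Xi(\ell+\ep)$.
\end{rmk}

\paragraph{\textbf{Fusion products and quantum dimensions}}
A VOA $W$ is \emph{strongly rational} if it is simple, rational, $C_2$-cofinite, self-dual and of CFT type.

\begin{prop}[\cite{Hu}]\label{prop:Huang}
The modules of a strongly rational VOA form a ribbon fusion category. The tensor product is the fusion product $\times$, the dual of $X$ is the contragredient module $X'$, and the twist is $e^{2\pi\sqrt{-1}L(0)}$.
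\end{prop}

Let $c$ be the braiding and $\Tr$ the categorical trace. The categorical dimension $\mathsf d(X)=\Tr(\mathrm{id}_X)$ is multiplicative, satisfies $\mathsf d(X')=\mathsf d(X)$, and is nonzero for irreducible $X$. The twist acts on an irreducible $X$ by a scalar $\theta(X)$. We use three standard identities in a ribbon fusion category; see \cite[Sects.~2.10 and 8.10]{EGNO}. First, for all $X,Y,Z$,
\begin{equation}\label{eq:frob}
\Hom(X\times Y',Z)\cong\Hom(X,Z\times Y).
\end{equation}
Second, for irreducible $X,Y,Z$,
\begin{equation}\label{eq:bal}
c_{Y,X}\,c_{X,Y}=\frac{\theta(Z)}{\theta(X)\theta(Y)}\quad\text{on the $Z$-isotypic part of }X\times Y.
\end{equation}
Third, the closure of a single crossing is a circle with one curl. That is, for irreducible $X$,
\begin{equation}\label{eq:trace}
\Tr(c_{X,X})=\theta(X)\,\mathsf d(X).
\end{equation}

For a $W$-module $M$, let $\ch M$ be its character evaluated at $q=e^{-2\pi y}$ with $y>0$. Its \emph{quantum dimension} is $\qdim M=\lim_{y\to0^+}\ch M/\ch W$. Note that $\qdim$ is additive and that $\qdim M'=\qdim M$.

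\begin{prop}[{\cite[Sect.~4]{DJX}}]\label{prop:DJX}
Let $W$ be strongly rational, and assume that every irreducible module other than $W$ has positive lowest weight. Then the quantum dimensions of irreducible modules exist and are positive, and $\qdim(X\times Y)=\qdim X\cdot\qdim Y$. If $\qdim J=1$, then $J$ is a simple current, that is, $J\times X$ is irreducible for every irreducible $X$.
\end{prop}

\begin{prop}[{\cite[Prop.~2.9 and Thm.~2.10]{ADL}}]\label{prop:res}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $R$ be a subVOA of a VOA $W$ with the same Virasoro element. Let $M^1,M^2$ be irreducible $W$-modules, with irreducible $R$-submodules $N^1,N^2$. A nonzero intertwining operator of type $\binom{M^3}{M^1\ M^2}$ has nonzero restriction to $N^1\otimes N^2$.
\item The fusion rules of a tensor product of rational, $C_2$-cofinite VOAs are the products of the fusion rules of the factors.
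\end{enumerate}
\end{prop}

\section{The VOA $V^\tau_\LCD$ and its modules}

\paragraph{\textbf{Codes and lattices}}
Fix $\ell\ge1$. Let $\cC\subset\GF^\ell$ be a Hermitian self-orthogonal linear code of dimension $d$, and let $\cD\subset\Z_3^\ell$ be a self-orthogonal linear code. Put
\[
A=\cC^\perp/\cC,\qquad B=\cD^\perp/\cD,\qquad r=2^\ell/|\cC|=2^{\ell-2d}.
\]
Then $A$ is an $\GF$-space with $r^2$ elements, and the standard inner product induces a nondegenerate form $\gamma\cdot\delta$ on $B$. Choose a set $P$ of representatives for the orbits of $\langle\omega\rangle$ on $A\setminus\{0\}$, so that $|P|=(r^2-1)/3$.

For cosets $\lambda\in A$ and $\delta\in B$, define
\[
L_{\lambda\times\delta}=\bigcup_{\mu\in\lambda,\ x\in\delta}L^{(\mu_1,x_1)}\oplus\dots\oplus L^{(\mu_\ell,x_\ell)}.
\]
The zero cosets give the even lattice $\LCD$, and the sets $L_{\lambda\times\delta}$ are its cosets in its dual \cite[Sect.~2]{TY13}. We let $\tau$ act diagonally and write $V=V_\LCD$.

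\medskip
\paragraph{\textbf{Irreducible modules}}
The irreducible $V$-modules are $U^{\lambda,\delta}:=V_{L_{\lambda\times\delta}}$ \cite{Do}. Their fusion rules over $V$ are given by addition in $A\oplus B$, and the contragredient of $U^{\lambda,\delta}$ is $U^{\lambda,-\delta}$ \cite{DL}. The irreducible $\tau^i$-twisted $V$-modules are the modules $V^{T,\eta}_\LCD(\tau^i)$, $\eta\in B$, of \cite[Sect.~3]{TY13}. We abbreviate
\[
S^\delta[\ep]:=U^{0,\delta}[\ep],\qquad T_i^\eta[\ep]:=V^{T,\eta}_\LCD(\tau^i)[\ep].
\]
In particular $V^\tau=S^0[0]$. Over $V^\tau$ we have $U^{0,\delta}=\bigoplus_\ep S^\delta[\ep]$ and $U^{\omega\lambda,\delta}\cong U^{\lambda,\delta}$.

\begin{prop}[\cite{TY13,Mi13}; see also \cite{CM,DRX}]\label{prop:list}
The VOA $V^\tau$ is strongly rational. Up to isomorphism, its irreducible modules are listed without repetition by
\[
S^\delta[\ep],\qquad U^{\lambda,\delta},\qquad T_i^\eta[\ep]\qquad(\delta,\eta\in B,\ \ep\in\Z_3,\ \lambda\in P,\ i=1,2).
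\]
\end{prop}

Let $R=(V_L^\tau)^{\otimes\ell}\subset V^\tau$. For $x,e\in\Z_3^\ell$, put $|e|=e_1+\dots+e_\ell\in\Z_3$ and consider the irreducible $R$-modules
\[
s(x,e)=\bigotimes_{k=1}^\ell V_{L^{(0,x_k)}}[e_k],\qquad t_i(x,e)=\bigotimes_{k=1}^\ell V_L^{T,x_k}(\tau^i)[e_k].
\]

\begin{prop}[{\cite[Sects.~2 and 3]{TY13}}]\label{prop:dec}
As $R$-modules,
\[
U^{\lambda,\delta}=\bigoplus_{\mu\in\lambda,\ x\in\delta}\ \bigotimes_{k=1}^\ell V_{L^{(\mu_k,x_k)}},\qquad
T_i^\eta[\ep]\cong\bigoplus_{x\in\eta,\ |e|=\ep}t_i(x,e).
\]
In the first decomposition, $\tau$ acts diagonally on the tensor factors.
\end{prop}

By Proposition \ref{prop:L}, a summand with $\mu\ne0$ contains no $s(x,e)$ and no $t_i(x,e)$. Hence, for $x\in\cD^\perp$, we have the following criterion.
\begin{itemize}
\item[($*$)] The only irreducible $V^\tau$-module containing $s(x,e)$ is $S^{x+\cD}[\,|e|\,]$, and the only one containing $t_i(x,e)$ is $T_i^{x+\cD}[\,|e|\,]$.
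\end{itemize}
Adding the weights in \eqref{eq:norm} and Proposition \ref{prop:L} over the $\ell$ coordinates gives
\begin{equation}\label{eq:twists}
\begin{gathered}
\theta(S^\delta[\ep])=\xi^{-\delta\cdot\delta},\qquad
\theta(U^{\lambda,\delta})=(-1)^{\wt(\mu)}\xi^{-\delta\cdot\delta}\quad(\mu\in\lambda),\\
\theta(T_i^\eta[\ep])=\zeta^\ell\,\xi^{\ep-\eta\cdot\eta}.
\end{gathered}
\end{equation}
Every irreducible module other than $V^\tau$ has positive lowest weight, so Proposition \ref{prop:DJX} applies to $V^\tau$.

\section{Quantum dimensions of the irreducible modules}

\begin{thm}\label{thm:qdim}
Over $V^\tau_\LCD$, we have
\begin{enumerate}[label=(\roman*)]
\item $\qdim S^\delta[\ep]=1$;
\item $\qdim U^{\lambda,\delta}=3$;
\item $\qdim T_i^\eta[\ep]=r=2^\ell/|\cC|$.
\end{enumerate}
\end{thm}

We prove (i) and (ii) now. Part (iii) will follow from Case (IV) of the next section and is not used before then.

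\begin{proof}[Proof of (i) and (ii)]
Let $M(1)\subset V$ be the Heisenberg VOA. Then
\[
\frac{\ch U^{\lambda,\delta}}{\ch M(1)}=\sum_{\alpha\in L_{\lambda\times\delta}}e^{-\pi y\langle\alpha,\alpha\rangle}.
\]
After multiplication by $y^\ell$, this is a Riemann sum for a Gaussian integral, and its limit as $y\to0^+$ is a positive constant independent of $(\lambda,\delta)$. Hence $\ch U^{\lambda,\delta}\sim\ch V$ and $\ch M(1)=o(\ch V)$.

In $U^{0,\delta}$, the group $\langle\tau\rangle$ freely permutes the subspaces $M(1)\otimes e^\alpha$ with $\alpha\ne0$. Therefore
\[
\bigl|\ch S^\delta[\ep]-\tfrac13\ch U^{0,\delta}\bigr|\le\ch M(1),
\]
and so $\ch S^\delta[\ep]\sim\frac13\ch V$. This applies in particular to $V^\tau=S^0[0]$, and both claims follow.
\end{proof}

\paragraph{\textbf{Global dimension}}
The global dimension is the sum of the squared quantum dimensions of the irreducible modules. The asymptotics above give $\glob V=r^2|B|$. Theorem \ref{thm:qdim} then yields
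\[
\glob V^\tau=|B|\,(3+9|P|+6r^2)=9\glob V,
\]
as in \cite[Sect.~4]{CL}.

\section{Fusion rules}

Up to the order of the factors, there are five kinds of products:
\begin{enumerate}[label=(\Roman*)]
\item $S\times M$ with $M$ arbitrary (Proposition \ref{prop:I});
\item $U\times U$ (Proposition \ref{prop:II});
\item $U\times T_i$ (Proposition \ref{prop:III});
\item $T_1\times T_2$ (Proposition \ref{prop:IV});
\item $T_i\times T_i$ (Proposition \ref{prop:V}).
\end{enumerate}
These five propositions and Theorem \ref{thm:qdim} make up the main theorem of \cite{CL}.

\medskip
\noindent\textbf{Case (I): products with $S^\gamma[a]$.}

\begin{prop}\label{prop:I}
We have
\begin{enumerate}[label=(\roman*)]
\item $S^\gamma[a]\times S^\delta[\ep]=S^{\gamma+\delta}[a+\ep]$;
\item $S^\gamma[a]\times U^{\lambda,\delta}=U^{\lambda,\gamma+\delta}$;
\item $S^\gamma[a]\times T_i^\eta[\ep]=T_i^{\eta-i\gamma}[ia+\ep]$.
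\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{thm:qdim}(i), $S^\gamma[a]$ is a simple current. For (iii), choose $s(x,e)\subset S^\gamma[a]$ and $t_i(x',e')\subset T_i^\eta[\ep]$. By Propositions \ref{prop:L} and \ref{prop:res}(ii), their product over $R$ is $t_i(x'-ix,\,ie+e')$. By Proposition \ref{prop:res}(i), the irreducible module $S^\gamma[a]\times T_i^\eta[\ep]$ contains this $R$-module, so ($*$) identifies it. Part (i) follows in the same way from $s(x,e)\times s(x',e')=s(x+x',e+e')$.

For (ii) with $\lambda\ne0$, take a nonzero intertwining operator over $V$ of type $\binom{U^{\lambda,\gamma+\delta}}{U^{0,\gamma}\ U^{\lambda,\delta}}$. Its restriction to $S^\gamma[a]\subset U^{0,\gamma}$ is nonzero, which identifies the irreducible product. For $\lambda=0$, sum (i) over $\ep$.
\end{proof}

Give each irreducible module a \emph{degree} in $\Z_3\oplus B$ by
\[
\deg S^\delta[\ep]=\deg U^{\lambda,\delta}=(0,\delta),\qquad\deg T_i^\eta[\ep]=(i,-i\eta).
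\]

\begin{lem}\label{lem:deg}
Let $X,Y$ be irreducible. Every irreducible summand of $X\times Y$ has degree $\deg X+\deg Y$. Moreover,
\[
S^\delta[\ep]'=S^{-\delta}[-\ep],\qquad(U^{\lambda,\delta})'=U^{\lambda,-\delta},\qquad T_i^\eta[\ep]'=T_{2i}^\eta[\ep].
\]
\end{lem}

\begin{proof}
Let $J=S^\gamma[a]$, and let $M$ be irreducible of degree $(k,\delta)$. By \eqref{eq:bal}, \eqref{eq:twists} and Proposition \ref{prop:I}, the double braiding of $J$ with $M$ is the scalar
\[
\frac{\theta(J\times M)}{\theta(J)\theta(M)}=\xi^{ak+\gamma\cdot\delta}.
\]
As $J$ varies, these scalars determine $\deg M$, because the form on $B$ is nondegenerate. By the hexagon axioms, the double braiding of $J$ with $X\times Y$ is the product of the scalars for $X$ and $Y$. By naturality, the same holds for each summand. This proves the first claim.

Since $V^\tau$ occurs in $M\times M'$, the module $M'$ has degree $-\deg M$. It also has the same twist as $M$. By \eqref{eq:twists}, these two facts identify $T_i^\eta[\ep]'$. The formula for $S$ follows from Proposition \ref{prop:I}(i), and the formula for $U$ already holds over $V$.
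\end{proof}

The modules $T_i^\eta[\ep]$ with fixed $i$ form one orbit under the simple currents $S^\gamma[a]$, and taking contragredients exchanges the two orbits. Hence they all have the same quantum dimension, which we call $t$.

\medskip
\noindent\textbf{Case (II): two modules of type $U$.}

\begin{prop}\label{prop:II}
For nonzero $\lambda,\mu\in A$, we have
\[
U^{\lambda,\gamma}\times U^{\mu,\delta}=\bigoplus_{h=0}^2U^{\lambda+\omega^h\mu,\,\gamma+\delta}.
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:I}(ii) we may assume $\gamma=\delta=0$, and we drop this index. The product has quantum dimension $9$.

Suppose that $\lambda,\mu$ are linearly independent over $\GF$. Then the three modules $U^{\lambda+\omega^h\mu}$ are irreducible and pairwise inequivalent. Each occurs in $U^\lambda\times U^\mu\cong U^\lambda\times U^{\omega^h\mu}$, since an intertwining operator over $V$ is also one over $V^\tau$. Their quantum dimensions add up to $9$, so nothing else occurs.

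Otherwise we may assume $\mu=\lambda$, and the claim is $U^\lambda\times U^\lambda=U^0\oplus2U^\lambda$. By Lemma \ref{lem:deg}, an irreducible summand $Z$ is some $S^0[\ep]$ or some $U^\nu$ with $\nu\ne0$. As $U^\lambda$ is self-dual, \eqref{eq:frob} shows that the multiplicity of $Z$ equals that of $U^\lambda$ in $Z\times U^\lambda$. This is $1$ for $Z=S^0[\ep]$ by Case (I), and it is $0$ for $Z=U^\nu$ with $\nu\notin\GF\lambda$ by the previous paragraph. So $U^\lambda$ has multiplicity $(9-3)/3=2$.
\end{proof}

\noindent\textbf{Case (III): type $U$ with twisted type.}

\begin{prop}\label{prop:III}
For nonzero $\lambda\in A$, we have
\[
U^{\lambda,\delta}\times T_i^\eta[\ep]=\bigoplus_{\rho\in\Z_3}T_i^{\eta-i\delta}[\rho].
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:deg}, only the three modules on the right can occur. Multiplication by $S^0[1]$ fixes $U^{\lambda,\delta}$ and permutes these three cyclically, so their multiplicities are equal. The product has quantum dimension $3t$, so each multiplicity is $1$.
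\end{proof}

\begin{rmk}\label{rmk:III}
The shift by $-i\delta$ is omitted in \cite[Prop.~5.8(ii)]{CL}. It is forced by the case $\delta=0$ together with Proposition \ref{prop:I}.
\end{rmk}

\noindent\textbf{Case (IV): opposite twisted sectors.}

\begin{prop}\label{prop:IV}
We have
\[
T_1^{\eta_1}[\ep_1]\times T_2^{\eta_2}[\ep_2]=S^{\eta_2-\eta_1}[\ep_1-\ep_2]\oplus\bigoplus_{\lambda\in P}U^{\lambda,\,\eta_2-\eta_1}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:deg}, an irreducible summand $Z$ has degree $(0,\eta_2-\eta_1)$. By \eqref{eq:frob}, its multiplicity is that of $T_1^{\eta_1}[\ep_1]$ in $Z\times T_1^{\eta_2}[\ep_2]$. For $Z=S^{\eta_2-\eta_1}[a]$ this product is $T_1^{\eta_1}[a+\ep_2]$, and for $Z=U^{\lambda,\eta_2-\eta_1}$ it is $\bigoplus_\rho T_1^{\eta_1}[\rho]$. The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qdim}(iii)]
Taking quantum dimensions in Proposition \ref{prop:IV} gives $t^2=1+3|P|=r^2$. Since $t>0$, we have $t=r$.
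\end{proof}

\noindent\textbf{Case (V): equal twisted sectors.}

\smallskip
Put $\Xi(n)=\xi^n+\xi^{-n}$. This equals $2$ if $3\mid n$ and $-1$ otherwise.

\begin{prop}\label{prop:V}
We have
\[
T_i^{\eta_1}[\ep_1]\times T_i^{\eta_2}[\ep_2]=\bigoplus_{\ep\in\Z_3}\frac{2^{\ell-2d}+(-1)^\ell\,\Xi(\ell-\ep)}{3}\;T_{2i}^{-(\eta_1+\eta_2)}[\ep-\ep_1-\ep_2].
\]
\end{prop}

\begin{proof}
Let $X=T_i^0[0]$ and $Z_\ep=T_{2i}^0[\ep]$, so that $X'=Z_0$. By Proposition \ref{prop:I}, $T_i^\eta[\ep]=S^{-i\eta}[i\ep]\times X$ and
\[
S^{-i(\eta_1+\eta_2)}[i(\ep_1+\ep_2)]\times Z_\ep=T_{2i}^{-(\eta_1+\eta_2)}[\ep-\ep_1-\ep_2].
\]
It therefore suffices to compute $X\times X$. By Lemma \ref{lem:deg}, $X\times X=\bigoplus_{\ep\in\Z_3}n_\ep Z_\ep$ for some integers $n_\ep\ge0$.

\smallskip
\emph{Step 1: two of the $n_\ep$ are equal, and the third differs from them by $1$.}
Two applications of \eqref{eq:frob} give
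\[
\End(X\times X)\cong\Hom(X\times X\times X',X)\cong\End(X\times X').
\]
By Proposition \ref{prop:IV}, the last space has dimension $1+|P|$. Together with a comparison of quantum dimensions, this gives
\begin{equation}\label{eq:two}
n_0+n_1+n_2=r,\qquad n_0^2+n_1^2+n_2^2=(r^2+2)/3.
\end{equation}
Hence $(n_0-n_1)^2+(n_1-n_2)^2+(n_2-n_0)^2=2$, which proves the claim.

\smallskip
\emph{Step 2: $n_{\ell+1}\equiv n_{\ell+2}\not\equiv n_\ell\pmod 2$.}
Let $f=\theta(X)^{-1}c_{X,X}$. It acts on the summand $n_\ep Z_\ep$ through an $n_\ep\times n_\ep$ matrix $f_\ep$. By \eqref{eq:bal} and \eqref{eq:twists}, $f_\ep^2$ is the scalar
\[
\theta(Z_\ep)\,\theta(X)^{-4}=\zeta^{-3\ell}\xi^{\ep}=\xi^{\ep-\ell}=(\xi^{\ell-\ep})^2.
\]
So each eigenvalue of $f_\ep$ is $\pm\xi^{\ell-\ep}$. Thus $\tr f_\ep=m_\ep\xi^{\ell-\ep}$ for an integer $m_\ep\equiv n_\ep\pmod2$, and \eqref{eq:trace} becomes
\[
\mathsf d(X)=\Tr f=\sum_{\ep\in\Z_3}m_\ep\,\xi^{\ell-\ep}\,\mathsf d(Z_\ep).
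\]
Each $J=S^0[a]$ satisfies $J\times J=J'$, so $\mathsf d(J)^2=\mathsf d(J)$ and $\mathsf d(J)=1$. Each $Z_\ep$ has the form $J\times X'$, so $\mathsf d(Z_\ep)=\mathsf d(X)\ne0$. We obtain
\[
m_\ell+m_{\ell+1}\,\xi^2+m_{\ell+2}\,\xi=1.
\]
The minimal polynomial of $\xi$ is $1+x+x^2$, so $m_\ell-1=m_{\ell+1}=m_{\ell+2}$. The claim follows on reducing modulo $2$.

\smallskip
By the two steps, $n_{\ell+1}=n_{\ell+2}=n$ and $n_\ell=n+\sigma$ for some $n$ and some $\sigma=\pm1$. Then $3n+\sigma=r=2^{\ell-2d}\equiv(-1)^\ell\pmod3$, so $\sigma=(-1)^\ell$. Therefore $n=(r-(-1)^\ell)/3$ and $n_\ell=(r+2(-1)^\ell)/3$, as required.
\end{proof}

\paragraph{\textbf{Self-dual codes}}
We finish with the case $\cC=\cC^\perp$.

\begin{cor}\label{cor:sd}
Suppose that $\cC$ is self-dual. Then every irreducible $V^\tau_\LCD$-module is a simple current. The irreducible modules form a group isomorphic to $B\oplus\Z_3^2$ if $3\mid\ell$, and to $B\oplus\Z_9$ otherwise. If $3\mid\ell$, the relation $\theta(M)=\xi^{Q(M)}$ defines a nondegenerate quadratic form $Q$ on this group.
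\end{cor}

\begin{proof}
Here $r=1$, $P$ is empty and $\ell=2d$ is even. The first claim follows from Theorem \ref{thm:qdim}. Let $X=T_1^0[0]$. By Propositions \ref{prop:V} and \ref{prop:IV},
\[
X^2=T_2^0[\ell],\qquad X^3=S^0[-\ell].
\]
By Proposition \ref{prop:I}, each irreducible module is uniquely of the form $S^\delta[a]\times X^k$ with $0\le k\le2$. This gives the group structure. If $3\mid\ell$, then \eqref{eq:twists} gives
\[
Q(S^\delta[a]\times X^k)=-\delta\cdot\delta+ak+(\ell/3)k^2,
\]
which is nondegenerate.
\end{proof}

\begin{rmk}\label{rmk:group}
The introduction of \cite{CL} describes this group as elementary abelian for every self-dual $\cC$. Corollary \ref{cor:sd} shows that the condition $3\mid\ell$ is needed. It holds in their application to the Coxeter--Todd lattice, where $\ell=6$.
\end{rmk}

\begin{thebibliography}{EGNO}

\bibitem[ADL]{ADL} T. Abe, C. Dong and H. Li, \emph{Fusion rules for the vertex operator algebras $M(1)^+$ and $V_L^+$}, Comm. Math. Phys. \textbf{253} (2005), 171--219.

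\bibitem[ALY]{ALY} T. Abe, C. H. Lam and H. Yamada, \emph{Extensions of tensor products of $\Z_p$-orbifold models of the lattice vertex operator algebra $V_{\sqrt2A_{p-1}}$}, arXiv:1708.06082.

\bibitem[BEKT]{BEKT} B. Bakalov, J. Elsinger, V. G. Kac and I. Todorov, \emph{Orbifolds of lattice vertex algebras}, arXiv:2210.11936.

\bibitem[Ba]{Ba} P. Bantay, \emph{The Frobenius--Schur indicator in conformal field theory}, Phys. Lett. B \textbf{394} (1997), 87--88.

\bibitem[BJT]{BJT} D. Barter, C. Jones and H. Tucker, \emph{Eigenvalues of rotations and braids in spherical fusion categories}, arXiv:1611.00071.

\bibitem[CM]{CM} S. Carnahan and M. Miyamoto, \emph{Regularity of fixed-point vertex operator subalgebras}, arXiv:1603.05645.

\bibitem[CL]{CL} H.-Y. Chen and C. H. Lam, \emph{Quantum dimensions and fusion rules of the VOA $V^\tau_\LCD$}, arXiv:1409.0332.

\bibitem[Do]{Do} C. Dong, \emph{Vertex algebras associated with even lattices}, J. Algebra \textbf{161} (1993), 245--265.

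\bibitem[DJX]{DJX} C. Dong, X. Jiao and F. Xu, \emph{Quantum dimensions and quantum Galois theory}, Trans. Amer. Math. Soc. \textbf{365} (2013), 6441--6469.

\bibitem[DL]{DL} C. Dong and J. Lepowsky, \emph{Generalized vertex algebras and relative vertex operators}, Progr. Math. 112, Birkh\"auser, 1993.

\bibitem[DRX]{DRX} C. Dong, L. Ren and F. Xu, \emph{On orbifold theory}, Adv. Math. \textbf{321} (2017), 1--30.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex operator algebras and the Monster}, Academic Press, 1988.

\bibitem[GLM]{GLM} C. Galindo, S. Lentner and S. M\"oller, \emph{Computing $G$-crossed extensions and orbifolds of vertex operator algebras}, arXiv:2409.16357.

\bibitem[Hu]{Hu} Y.-Z. Huang, \emph{Rigidity and modularity of vertex tensor categories}, Commun. Contemp. Math. \textbf{10} (2008), 871--911.

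\bibitem[JS]{JS} W. Jiang and J. Sun, \emph{Twisted Verlinde formula for finite cyclic orbifolds of vertex operator algebras}, arXiv:2611.09016.

\bibitem[La]{Lam} C. H. Lam, \emph{Cyclic orbifolds of lattice vertex operator algebras having group like fusions}, arXiv:1805.10778.

\bibitem[Mi]{Mi13} M. Miyamoto, \emph{A $\Z_3$-orbifold theory of lattice vertex operator algebra and $\Z_3$-orbifold constructions}, in: Symmetries, integrable systems and representations, Springer Proc. Math. Stat. 40, Springer, 2013, 319--344.

\bibitem[SY]{SY} A. N. Schellekens and S. Yankielowicz, \emph{Simple currents, modular invariants and fixed points}, Internat. J. Modern Phys. A \textbf{5} (1990), 2903--2952.

\bibitem[TY07]{TY07} K. Tanabe and H. Yamada, \emph{The fixed point subalgebra of a lattice vertex operator algebra by an automorphism of order three}, Pacific J. Math. \textbf{230} (2007), 469--510.

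\bibitem[TY13]{TY13} K. Tanabe and H. Yamada, \emph{Fixed point subalgebras of lattice vertex operator algebras by an automorphism of order three}, J. Math. Soc. Japan \textbf{65} (2013), 1169--1242; arXiv:math/0610013.

\end{thebibliography}

\end{document}
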